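\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Mordell--Weil ranks in $\Z_p^2$-towers by counting characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate $\rank E(K_n)=O(p^n)$ of Lei and Sprung, where $K_n$ is the $n$th layer of the $\Z_p^2$-extension of an imaginary quadratic field and $p$ is an odd split prime of good reduction. No cotorsion hypothesis is needed.
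\end{abstract}

\maketitle

\section{Introduction}

The rank of an elliptic curve over an abelian extension is a sum of multiplicities, one for each character of the Galois group. Its growth in an abelian tower thus comes down to a question of counting: \emph{How many characters occur in the Mordell--Weil group?}

In the cyclotomic $\Z_p$-extension of $\Q$ only finitely many do, by Kato \cite{Kat} and Rohrlich \cite{Roh}. Over an imaginary quadratic field, Cornut \cite{Cor} and Vatsal \cite{Vat} showed that Heegner points can make almost every anticyclotomic character occur. This accounts for about $p^n$ of the $p^{2n}$ characters at the $n$th layer of the $\Z_p^2$-extension. The main theorem of Lei and Sprung \cite[Theorem 1.1]{LS} says that this order of magnitude is never exceeded.

\begin{theorem}\label{thm:main}
Suppose that $E/\Q$ is an elliptic curve with good reduction at an odd prime $p$, and that $p$ splits in the imaginary quadratic field $K$. If $K_n$ denotes the layer of the $\Z_p^2$-extension of $K$ with Galois group $(\Z/p^n\Z)^2$, then $\rank E(K_n)=O(p^n)$.
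\end{theorem}

The ordinary case is classical, and the difficulty lies with supersingular primes. For $a_p=0$, the proof in \cite{LS} uses Kim's four signed Selmer groups and their control theorem. For $p\mid a_p\neq0$, it uses two-variable $\sharp/\flat$-Coleman maps, the logarithm matrix, Poitou--Tate duality and a control theorem for the fine Selmer group, and it assumes a cotorsion hypothesis, (H.tor). See \cite{DR} for the same question for abelian varieties.

Here we dispense with these objects and count central zeros instead.

\begin{theorem}\label{thm:zeros}
In the setting of Theorem \ref{thm:main}, suppose that $p\mid a_p$. Then $L(E/K,\chi,1)=0$ for only $O(p^n)$ characters $\chi$ of $\Gal(K_n/K)$.
\end{theorem}

All the counting is done by one consequence of Weierstrass preparation: a two-variable power series with non-zero reduction is $p$-adically small at only $O(p^n)$ characters. The Hecke relations among modular symbols express every central value through four power series. If $a_p=0$, each value involves just one of the four, and we are done once we know that none of them is zero. Otherwise $p=3$, and each value involves a combination of all four. The new observation is that the coefficients of this combination are, up to constants and a small error, $1$, $\sqrt X$, $\sqrt Y$ and $\sqrt{XY}$, where $X$ and $Y$ are the two variables. These are linearly independent over the power series ring modulo $3$, so taking a norm brings us back to a single power series.

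In the supersingular case we quote two results besides standard facts. One is Haran's construction of Mazur--Tate elements over $K$ \cite{Har}. The other is the analogue over $K$ of Kato's theorem, that a single character with non-zero central value does not occur in the Mordell--Weil group \cite{BDR,KLZ,LZ}. The latter is deep, but says nothing about how often the central value vanishes. It replaces (H.tor). It also replaces the cotorsionness of the Selmer groups with unequal signs, which \cite[\S4]{LS} obtains by splitting their cyclotomic specializations into parts for $E$ and its quadratic twist. Since $\Gal(K/\Q)$ interchanges these two groups, we do not see how to justify that splitting, and we do not use it.

\textbf{Outlook.} On the way to Theorem \ref{thm:main}, Lei and Sprung estimate the corank of the $p^\infty$-Selmer group. In the supersingular case we pass from $L$-values to points through an auxiliary prime, so we obtain the theorem but not this intermediate estimate. It would be interesting to have an equally short unconditional proof of the latter.

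\section{Setup and notation}

Let $E$, $K$ and $p$ be as in Theorem \ref{thm:main}, and write $p\cO_K=\p\q$, $K_\infty=\bigcup K_n$ and $\Gamma=\Gal(K_\infty/K)$. We fix a field isomorphism $\C\cong\overline{\Q}_p$ and let $v$ be the valuation with $v(p)=1$. Characters of $\Gamma$ always have finite order. A set of characters is \emph{thin} if it has $O(p^n)$ elements of order dividing $p^n$. A finite union of thin sets is thin.

Let $m(\chi)$ be the multiplicity of $\chi$ in $E(K_\infty)\otimes\C$. Then $m(\chi)=m(\chi^{-1})$, and $\rank E(K_n)=\sum_{\chi^{p^n}=1}m(\chi)$.

\begin{lemma}\label{lem:mult}
The numbers $m(\chi)$ are bounded. Hence Theorem \ref{thm:main} holds if the set of $\chi$ with $m(\chi)\ne0$ is thin.
\end{lemma}

\begin{proof}
Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and the bad primes of $E$. Let $R=\Z_p[\chi]$, with uniformizer $\lambda$, and let $T_\chi=T_pE\otimes R(\chi^{-1})$. Kummer theory and inflation--restriction give $m(\chi)\le\rank_RH^1(G_S,T_\chi)$. As $\chi$ has $p$-power order, $T_\chi/\lambda\cong E[p]$. So $H^1(G_S,T_\chi)/\lambda$ embeds in the finite group $H^1(G_S,E[p])$, which does not depend on $\chi$.
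\end{proof}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$, and let $\Lambda=\cO[[\Gamma]]$. We write $F(\chi)$ for the value of $F\in\Lambda$ at $\chi$. Estimates like the next one go back to Monsky \cite{Mon} and Cuoco--Monsky \cite{CM}.

\begin{lemma}[Counting Lemma]\label{lem:count}
If $F\in\Lambda\setminus\pi\Lambda$ and $\delta>0$, then the set of $\chi$ with $v(F(\chi))\ge\delta$ is thin. In particular, the zeros of any non-zero element of $\Lambda$ form a thin set.
\end{lemma}

\begin{proof}
We may assume $\delta\le v(\pi)$. A basis of $\Gamma$ identifies $\Lambda$ with $\cO[[Z_1,Z_2]]$, and characters with points $(\zeta_1-1,\zeta_2-1)$, where $\zeta_i\in\mu_{p^\infty}$. Remove the largest power of $Z_1$ from $F\bmod\pi$ and apply Weierstrass preparation. This gives
\[
F\equiv(\text{unit})\cdot Z_1^kP\pmod\pi,
\]
with $P\in\cO[[Z_1]][Z_2]$ monic, of degree $d$ say.

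For each $\varepsilon>0$, only finitely many $\zeta\in\mu_{p^\infty}$ satisfy $v(\zeta-1)\ge\varepsilon$. So outside a thin set we have $v((\zeta_1-1)^k)\le\delta/2$. Fix such a $\zeta_1$. If $v(F(\chi))\ge\delta$, then $v(P(\zeta_1-1,\zeta_2-1))\ge\delta/2$. Hence $d\geq1$, and $v(\zeta_2-1-\beta)\ge\delta/(2d)$ for one of the $d$ roots $\beta$ of $P(\zeta_1-1,Z_2)$. If $\zeta_2$ and $\zeta_2'$ belong to the same root, then $v(\zeta_2/\zeta_2'-1)\ge\delta/(2d)$. The number of possible $\zeta_2$ is therefore bounded independently of $\zeta_1$.
\end{proof}

By class field theory, $\Gamma$ is the quotient of the ray class group modulo $p^\infty$ by its finite torsion subgroup $\Delta$. The principal units at $\p$ and $\q$ map isomorphically onto an open subgroup $I_\p\times I_\q$ of $\Gamma$. Choose topological generators $\gamma_\p$ and $\gamma_\q$ of the two factors, and put
\[
X=\gamma_\p-1,\quad Y=\gamma_\q-1,\quad \omega_r(X)=(1+X)^{p^r}-1,\quad \Phi_r=\omega_r/\omega_{r-1}.
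\]
For $r,s\ge0$, let $\Cl_{r,s}$ be the ray class group modulo $\p^{r+1}\q^{s+1}$. Its quotient by the image of $\Delta$ is $G_{r,s}=\Gamma/I_\p^{p^r}I_\q^{p^s}$, and
\[
\cO[G_{r,s}]=\Lambda/(\omega_r(X),\omega_s(Y)).
\]
This ring is finite over $\cO$, so $\omega_r(X)$ and $\omega_s(Y)$ are coprime in the factorial ring $\Lambda$.

We say that $\chi$ has \emph{level} $(r,s)$ if $\chi(\gamma_\p)$ and $\chi(\gamma_\q)$ have orders $p^r$ and $p^s$. When $r,s\ge1$, its conductor is $\p^{r+1}\q^{s+1}$. The characters with $\min(r,s)\le1$ are the zeros of $\omega_1(X)\omega_1(Y)$. They form a thin set and may be ignored.

\section{The ordinary case}

For completeness we recall the standard argument, as in \cite[\S3]{LS}.

\begin{proof}[Proof of Theorem \ref{thm:main} when $p\nmid a_p$]
Take $\cO=\Z_p$, and let $\X$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)$. By \cite[Theorem 2]{Gre}, the maps
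\[
\Sel_{p^\infty}(E/K_n)\longrightarrow\Sel_{p^\infty}(E/K_\infty)^{\Gal(K_\infty/K_n)}
\]
have finite kernel and cokernel. Hence $\X$ has a finite presentation $\Lambda^e\to\Lambda^d\to\X\to0$. Moreover, if $\chi^{p^n}=1$, then $\X_\chi=\X\otimes_{\Lambda,\chi}\overline{\Q}_p$ is the $\chi$-part of $\Sel_{p^\infty}(E/K_n)^\vee\otimes\overline{\Q}_p$.

The Selmer corank is bounded in the cyclotomic $\Z_p$-extension of $K$ by \cite{Kat,Roh}, so $\X_\chi=0$ for some $\chi$. Thus some $d\times d$ minor $F$ of the presentation is non-zero. If $m(\chi)\ne0$, then $\X_\chi\ne0$, and so $F(\chi)=0$. Now apply Lemmas \ref{lem:count} and \ref{lem:mult}.
\end{proof}

\section{Central values at a supersingular prime}

From now on $p\mid a_p$. Since $p$ splits in $K$, the curve $E$ does not have complex multiplication by $K$, and the base change to $K$ of its newform is cuspidal.

\subsection{$L$-values and points}

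The implication we need was first proved by Bertolini, Darmon and Rotger \cite{BDR}. To allow arbitrary $E$ and $K$, we use the following version.

\begin{theorem}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{thm:LZ}
Let $\rho$ be the Artin representation of a newform of weight one. Let $\ell\ge7$ be a prime of good ordinary reduction for $E$ at which $\rho$ is unramified with distinct Frobenius eigenvalues. Put $V=V_\ell E\otimes\rho$, with coefficients in $\overline{\Q}_\ell$, and $J=G_{\Q(\mu_{\ell^\infty})}$. Assume that
\begin{enumerate}[\rm(i)]
\item $V$ is irreducible under $J$;
\item $\dim V/(\tau-1)V=1$ for some $\tau\in J$;
\item some element of $J$ acts on $V$ as $-1$.
\end{enumerate}
If $L(E,\rho,1)\ne0$, then the Bloch--Kato Selmer group $H^1_f(\Q,V)$ is zero.
\end{theorem}

This is a special case of \cite[Theorem 8.2.1]{LZ}, in weights $2$ and $1$; see also \cite[\S11]{KLZ}. There are no exceptional zeros, because a product of Frobenius eigenvalues of $E$ and $\rho$ at $\ell$ has absolute value $\sqrt\ell$. The Rankin--Selberg series used there differs from $L(E,\rho,z)$ by finitely many Euler factors, which are finite and non-zero at $z=1$.

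Let $\chi^c$ be the conjugate of $\chi$ under $\Gal(K/\Q)$.

\begin{proposition}\label{prop:points}
If $\chi^c\ne\chi^{\pm1}$ and $L(E/K,\chi,1)\ne0$, then $m(\chi)=0$.
\end{proposition}

\begin{proof}
Say $\chi^{p^n}=1$. The representation $\rho=\Ind_K^\Q\chi$ is irreducible and comes from a theta series of weight one. We have $L(E,\rho,z)=L(E/K,\chi,z)$, and $m(\chi)\le\dim H^1_f(\Q,V)$ by Kummer theory. So it suffices to find one prime $\ell$ as in Theorem \ref{thm:LZ}.

Let $K'=\operatorname{End}_{\overline\Q}(E)\otimes\Q$, so that $K'\ne K$. The character $\chi/\chi^c$ is non-trivial, has odd order and is inverted by $c$. It therefore stays non-trivial over $KK'(\mu_{p^n})$, which is abelian over $\Q$. By Chebotarev's theorem, a positive density of primes $\ell$ split completely in this field and have distinct Frobenius eigenvalues on $\rho$. All but a set of density zero are ordinary. Choose a large ordinary one. By Serre's open image theorem or the theory of complex multiplication \cite{Ser}, the groups $G_{K_nK'}$ and $G_{K'}$ then have the same image in $\operatorname{Aut}(T_\ell E)$. In a suitable basis, this image is $\mathrm{GL}_2(\Z_\ell)$ if $K'=\Q$, and the full diagonal torus otherwise. Taking the element $-1$ gives (iii).

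The kernels of $\chi$, $\chi\chi^c$ and $\chi/\chi^c$ have index at least $3$ and all contain the identity, so they do not cover $\Gal(K_n/K)$. As $G_{KK'}$ surjects onto this group, there is $\tau\in G_{KK'}$ with $\zeta:=\chi(\tau)\ne1$ and $\zeta':=\chi^c(\tau)\ne\zeta^{\pm1}$. We have $\zeta\in\Z_\ell$ because $\ell\equiv1\pmod{p^n}$. Multiplying $\tau$ by an element of $G_{K_nK'}$, we can make it act on $T_\ell E$ as $\diag(\zeta^{-1},\zeta)$. Then $\tau\in J$, and its eigenvalues on $V$ are $1,\zeta^2,\zeta'\zeta^{-1},\zeta'\zeta$. This gives (ii).

Finally, $V_\ell E$ is absolutely irreducible under $J\cap G_K$. Indeed, the image contains every $\diag(u,u^{-1})$, and also an element exchanging the two axes (if $K'\ne\Q$, because $K'\not\subset K(\mu_{\ell^\infty})$). The representations $V_\ell E\otimes\chi$ and $V_\ell E\otimes\chi^c$ of this group are not isomorphic, since $\tau$ has eigenvalue $1$ only on the first. Mackey's criterion gives (i).
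\end{proof}

The characters with $\chi^c=\chi^{\pm1}$ are the cyclotomic and anticyclotomic ones, and they form a thin set. By Lemma \ref{lem:mult}, the rest of Theorem \ref{thm:main} therefore follows from Theorem \ref{thm:zeros}.

\subsection{One non-zero value at each level}

The next proof is the usual first-moment argument, which goes back to Rohrlich \cite{Roh}. For characters ramified at a single prime, Kwon, Sun and Xu have obtained sharper results in this way; see \cite{Xu}.

\begin{proposition}\label{prop:nonzero}
If $r$ and $s$ are large, then $L(E/K,\chi,1)\ne0$ for some $\chi$ of level $(r,s)$.
\end{proposition}

\begin{proof}
Put $\gm=\p^{r+1}\q^{s+1}$, $Q=\N\gm$, $t=\#\Delta$ and $\eta=1/(7t)$. For $\chi$ of level $(r,s)$, the approximate functional equation (see \cite[Theorem 5.3]{IK}, or \cite[\S3]{Xu} for twists over number fields) reads
\[
L(E/K,\chi,1)=\sum_{\ga}b(\ga)\chi(\ga)W\Big(\frac{\N\ga}{Q^{1+\eta}}\Big)+w(\chi)\sum_{\ga}b(\ga)\overline\chi(\ga)W\Big(\frac{\N\ga}{Q^{1-\eta}}\Big).
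\]
Here $\ga$ runs over the integral ideals prime to $p$, and $b(\ga)\N\ga$ is the Dirichlet coefficient of $L(E/K,z)$, so that $b(1)=1$ and $b(\ga)\ll_\varepsilon\N\ga^{-1/2+\varepsilon}$. The function $W$ is fixed and bounded, tends to $1$ at $0$, and decays rapidly at $\infty$. The root number is
\[
w(\chi)=\pm\frac{\chi(g)}{Q}\Big(\sum_{x\in(\cO_K/\gm)^\times}\chi(x\cO_K)\psi(x)\Big)^2,
\]
where the sign, the element $g\in\Gamma$ and the primitive additive character $\psi$ of $\cO_K/\gm$ are the same for all $\chi$ of level $(r,s)$. We show that the average of $L(E/K,\chi,1)$ over these $\chi$ tends to $1$ as $Q\to\infty$.

In the first sum, the terms with $\N\ga>Q^{1+2\eta}$ are negligible. Our set of characters is stable under multiplication by characters of $G_{r-1,s-1}$, so $\chi(\ga)$ averages to zero unless $\ga$ is trivial in that group. Such ideals lie in at most $t$ ray classes modulo $\p^r\q^s$. Counting lattice points in a disc shows that $O(Q^{2\eta})$ of them have norm at most $Q^{1+2\eta}$. Each satisfies $\ga^t=(\alpha)$ with $\alpha\equiv1\pmod{\p^r\q^s}$, so either $\ga=1$ or $\N\ga\gg Q^{1/t}$. Using $b(\ga)\ll\N\ga^{-1/3}$, we find that the first sum averages to $1+o(1)+O(Q^{2\eta-1/(3t)})=1+o(1)$.

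For the second sum, note that our characters make up the proportion $(1-1/p)^2$ of all characters of $G_{r,s}$, and that the Gauss sum vanishes for the others. The kernel of $(\cO_K/\gm)^\times\to G_{r,s}$ has order $(p-1)^2$. By orthogonality, the average of $w(\chi)\overline\chi(\ga)$ is thus $O(1/Q)$ times a sum of at most $(p-1)^2$ Kloosterman sums $\sum_{xy=u}\psi(x+y)$, with $u$ a unit. Since $\cO_K/\gm\cong\Z/p^{r+1}\times\Z/p^{s+1}$, each of these is $O(Q^{1/2})$ by Sali\'e's evaluation \cite[Chapter 12]{IK}. The second term therefore averages to $O(Q^{-1/2}Q^{(1-\eta)/2+\varepsilon})=o(1)$.
\end{proof}

\subsection{Mazur--Tate elements and power series}

Modular symbols over $K$ give the following; see \cite{Har}, and also \cite[\S4]{Loe} and \cite{Dio}.

\begin{theorem}[Haran]\label{thm:haran}
There are elements $\theta_{r,s}\in\C[\Cl_{r,s}]$, for $r,s\ge0$, whose coefficients all lie in one finitely generated subgroup of $\C$, with the following properties.
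\begin{enumerate}[\rm(a)]
\item If $\chi$ has conductor $\p^{r+1}\q^{s+1}$, then $\chi(\theta_{r,s})=0$ if and only if $L(E/K,\chi,1)=0$.
\item For $r\ge1$, the image of $\theta_{r+1,s}$ in $\C[\Cl_{r,s}]$ is $a_p\theta_{r,s}-\nu(\theta_{r-1,s})$, where $\nu$ sends a class to the sum of its preimages. The same holds in the index $s$.
\end{enumerate}
\end{theorem}

Recall that $\C\cong\overline\Q_p$. After scaling by a power of $p$, all the coefficients lie in a suitable $\cO$. We project $\theta_{r,s}$ to $\cO[G_{r,s}]$, where $\nu$ becomes multiplication by $\Phi_r(X)$, respectively $\Phi_s(Y)$. The next lemma is a form of the decompositions of Pollack \cite{Pol} and Sprung \cite{Spr}, which Loeffler \cite{Loe} and Lei \cite{Lei} extended to two variables.

\begin{lemma}\label{lem:lift}
The elements $\theta_{r,s}\in\cO[G_{r,s}]$ have lifts $\Theta_{r,s}\in\Lambda$ such that
\begin{equation}\label{eq:rec}
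\begin{aligned}
\Theta_{r+1,s}&=a_p\Theta_{r,s}-\Phi_r(X)\Theta_{r-1,s}&&(r\ge1,\ s\ge0),\\
\Theta_{r,s+1}&=a_p\Theta_{r,s}-\Phi_s(Y)\Theta_{r,s-1}&&(r\ge0,\ s\ge1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first treat one index. Let $M$ be a finitely generated $\Lambda$-module on which every $\omega_r=\omega_r(X)$ is injective. Suppose that $t_r\in M/\omega_rM$ satisfy $t_{r+1}\equiv a_pt_r-\Phi_rt_{r-1}\pmod{\omega_r}$ for $r\ge1$. We claim that they have unique lifts $T_r\in M$ with
\begin{equation}\label{eq:one}
T_{r+1}=a_pT_r-\Phi_r(X)T_{r-1}\qquad(r\ge1).
\end{equation}
For any lifts $T_{k+1}$ and $T_k$, the congruence says that $a_pT_k-T_{k+1}$ is $\Phi_k$ times a lift of $t_{k-1}$. Descending, we solve \eqref{eq:one} for $r\le k$, and compactness of $M$ gives a solution for all $r$. If two solutions differ by $(\omega_rU_r)_r$, then $U_{r-1}=a_pU_r-\Phi_{r+1}U_{r+1}$. Both $a_p$ and $\Phi_{r+1}$ lie in the maximal ideal of $\Lambda$, so Nakayama's lemma, applied to the submodule generated by the $U_r$, shows that they all vanish. This proves the claim.

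For each $s$, apply the claim with $M=\Lambda/\omega_s(Y)$. By uniqueness, the resulting lifts still satisfy the congruences in $s$. Then, for each $r$, apply the claim with $M=\Lambda$ and the variable $Y$. By uniqueness again, the relations in $r$ persist.
\end{proof}

For $\chi$ of level $(r,s)$ with $r,s\ge1$, we now have
\begin{equation}\label{eq:interp}
L(E/K,\chi,1)=0\iff\Theta_{r,s}(\chi)=0.
\end{equation}
In particular, $\Theta_{r,s}\ne0$ for all large $r$ and $s$, by Proposition \ref{prop:nonzero}.

\section{The $a_p=0$ case}

\begin{proof}[Proof of Theorem \ref{thm:zeros} when $a_p=0$]
Let $i,j\in\{0,1\}$ be the parities of $r$ and $s$. By \eqref{eq:rec},
\[
\Theta_{r,s}=\pm\big(\Phi_{r-1}(X)\Phi_{r-3}(X)\cdots\big)\big(\Phi_{s-1}(Y)\Phi_{s-3}(Y)\cdots\big)\Theta_{i,j},
\]
where the products run over positive indices. Taking $r$ and $s$ large shows that all four $\Theta_{i,j}$ are non-zero. The cyclotomic factors do not vanish at a character of level $(r,s)$. So by \eqref{eq:interp}, every $\chi$ with $r,s\ge1$ and $L(E/K,\chi,1)=0$ is a zero of $\Theta_{0,0}\Theta_{0,1}\Theta_{1,0}\Theta_{1,1}$. These zeros form a thin set by Lemma \ref{lem:count}.
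\end{proof}

\section{The remaining supersingular case}

Suppose that $p\mid a_p\ne0$. By Hasse's bound, $p=3$ and $a_p=\pm3$. Lei and Sprung work with the valuations of the coefficients that arise from iterating a recurrence like \eqref{eq:one} \cite[\S5.4]{LS}. We keep their leading terms as well.

\begin{lemma}\label{lem:sqrt}
There is a finite set $C\subset\overline\Q_3^\times$ with the following property. For every $\chi$ of level $(r,s)$ with $r\ge2$, there are $u\ne0$, $c\in C$ and $x\in\overline\Q_3$ with $v(x^2-X(\chi))\ge1/5$ such that every solution $(T_k)$ of \eqref{eq:one} in $\Lambda$ satisfies
\[
T_r(\chi)=u\big(T_1(\chi)+cx\,T_0(\chi)\big).
\]
\end{lemma}

\begin{proof}
Let $i\in\{0,1\}$ be the parity of $r$. By induction, $T_r=A_rT_i+a_pB_rT_{1-i}$, where $A_r,B_r\in\Z[X]$ are given by $A_0=A_1=1$, $B_0=B_1=0$ and
\[
A_r=9B_{r-1}-\Phi_{r-1}A_{r-2},\qquad B_r=A_{r-1}-\Phi_{r-1}B_{r-2}.
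\]
Modulo $3$ we have $\Phi_{r-1}\equiv X^{2\cdot3^{r-2}}$, and hence $A_r\equiv\pm X^{q_r}$ with $q_r=\lfloor3^r/4\rfloor$.

Put $z=X(\chi)$, so that $v(z)=1/(2\cdot3^{r-1})$. For non-zero $\alpha$ and $\beta$, write $\alpha\sim\beta$ if $v(\alpha/\beta-1)\ge1/5$. This equivalence relation respects products and quotients. We have
\[
v(z^{q_r})<\tfrac38,\qquad v(z^{q_{r-1}})<\tfrac18,\qquad v(\Phi_{r-1}(z))=\tfrac13.
\]
Both $1-\frac38$ and $\frac13-\frac18$ exceed $\frac15$, so $A_r(z)\sim\pm z^{q_r}$ and $B_r(z)\sim\pm z^{q_{r-1}}$. Thus $T_r(\chi)=u(T_1(\chi)+hT_0(\chi))$, with $u\ne0$ and
\[
h=\big(A_r(z)/(a_pB_r(z))\big)^{(-1)^r}.
\]
Next, $\zeta=(1+z)^{3^{r-1}}$ is a primitive cube root of unity, and $z^{3^{r-1}}\equiv\zeta-1\pmod3$. As $v(\zeta-1)=1/2$, this gives $z^{3^{r-1}}\sim\zeta-1$. Since $2(q_r-q_{r-1})=3^{r-1}+(-1)^r$, we conclude that
\[
h^2\sim\Big(\frac{\zeta-1}{9}\Big)^{(-1)^r}z.
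\]
The factor in front of $z$ takes only four values. Let $c$ be a square root of it, and put $x=h/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros} when $a_p\ne0$]
Enlarge $\cO$ so that its fraction field contains $C$. The series $\Theta_{i,j}$ with $i,j\in\{0,1\}$ are not all zero, since otherwise \eqref{eq:rec} would make every $\Theta_{r,s}$ zero. For each pair $c,c'\in C$, we can therefore choose $\mu\in\Z$ so that
\[
P(U,V)=\pi^{\mu}\big(\Theta_{1,1}+c\,\Theta_{0,1}U+c'\,\Theta_{1,0}V+cc'\,\Theta_{0,0}UV\big)
\]
lies in $\Lambda[U,V]$ and is non-zero modulo $\pi$. The product of the four polynomials $P(\pm U,\pm V)$ has the form $R(U^2,V^2)$, where $R$ is a polynomial over $\Lambda$. Set $F_{c,c'}=R(X,Y)\in\Lambda$.

We claim that $F_{c,c'}\notin\pi\Lambda$. Write $\gamma_\p=\gamma^{3^k}$, with $\gamma$ part of a basis of $\Gamma$. In the factorial ring $\Lambda/\pi$, the element $X=(\gamma-1)^{3^k}$ is an odd power of a prime, and so is $Y$. The two primes are not associate, because $\Lambda/(\pi,X,Y)$ is finite. So none of $X$, $Y$ and $XY$ is a square, and $1,\sqrt X,\sqrt Y,\sqrt{XY}$ are linearly independent over the fraction field of $\Lambda/\pi$. Hence none of the four factors $P(\pm\sqrt X,\pm\sqrt Y)$ of $F_{c,c'}\bmod\pi$ is zero, which proves the claim.

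Now let $\chi$ have level $(r,s)$ with $r,s\ge2$, and suppose that $L(E/K,\chi,1)=0$. Then $\Theta_{r,s}(\chi)=0$ by \eqref{eq:interp}. Apply Lemma \ref{lem:sqrt} in each index. We obtain $c,c'\in C$ such that the corresponding $P$, specialized at $\chi$, vanishes at a point $(x,y)$ with
\[
v(x^2-X(\chi))\ge1/5,\qquad v(y^2-Y(\chi))\ge1/5.
\]
The specialization of $R$ has integral coefficients and vanishes at $(x^2,y^2)$, so $v(F_{c,c'}(\chi))\ge1/5$. By Lemma \ref{lem:count}, this confines $\chi$ to one of finitely many thin sets. This completes the proof of Theorem \ref{thm:zeros}, and with it that of Theorem \ref{thm:main}.
\end{proof}

\end{document}
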